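\documentclass[10pt]{article}
\usepackage{amsfonts,a4wide,amsmath,amssymb,amsthm}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{mainthm}{Theorem}
\newtheorem*{hyp}{Vojta's inequality (V)}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\Zh}{\widehat{\Z}}
\newcommand{\Mb}{\overline{M}}
\newcommand{\Kb}{\overline{K}}
\newcommand{\gS}{\mathfrak{S}}
\newcommand{\lieg}{\mathfrak{g}}
\newcommand{\liesp}{\mathfrak{sp}}
\newcommand{\G}{\Gamma}
\newcommand{\s}{\sigma}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\GL}{GL}
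\DeclareMathOperator{\GSp}{GSp}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\ord}{ord}

\title{Serre's uniformity problem for hyperelliptic Jacobians}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
From Vojta's inequality, whose proof has just been announced, we deduce a uniform open image theorem in every dimension $g\geq 3$. Over a given number field, the Jacobians of all hyperelliptic curves of genus $g$ outside a proper closed subset of the moduli space have adelic Galois image of index bounded in terms of $g$ and the degree of the field. The proof combines a count of principal polarisations, local monodromy, finite flat group schemes and a computation of discrepancies on the moduli space.
\end{abstract}

\section*{Introduction}

The torsion points of a principally polarised abelian variety $A$ of dimension $g$ over a number field $K$ give a representation
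\[
\rho_A : \Gal(\Kb/K)\longrightarrow \GSp_{2g}(\Zh),
\]
with reduction $\rho_{A,\ell}$ modulo each prime $\ell$. For an elliptic curve without complex multiplication, Serre \cite{Serre72} showed that the image has finite index, and asked whether the primes at which $\rho_{A,\ell}$ is not onto can be bounded in terms of $K$ alone. Building on work of Mazur, Ellenberg and Bilu--Parent, Le Fourn \cite{LeFourn} obtained such a bound for strict $\Q$-curves over an imaginary quadratic field. He observed that this is a uniform large image theorem for a family of abelian surfaces.

The situation for elliptic curves changed in December 2026. Alp\"oge announced proofs of Vojta's conjecture and of Serre's uniformity conjecture (see \cite[\S1.4]{Turcas}), a proof of Vojta's conjecture was given in \cite[Theorem A]{OpenAI}, and \c{T}urca\c{s} \cite{Turcas} showed that uniformity for elliptic curves already follows from the Bombieri--Lang conjecture.

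This article is about dimension $g\geq3$. There, the results we know of treat one variety at a time \cite{Serre86,Hall,Lombardo}, one prime at a time in a family \cite{EHK}, curves satisfying prescribed congruences \cite{AnniDokchitser}, or a subset of density one of a family \cite{LSTX,Zywina}. The argument of \cite{Turcas} turns a small Galois image into isogenies, and for $g\geq3$ this is not enough. Indeed, $\GSp_{2g}$ then has proper subgroups, such as $\GL_2\otimes\,\mathrm{GO}_g$, which are absolutely irreducible and produce no isogeny at all.

Let $H_g$ be the coarse moduli space of hyperelliptic curves of genus $g$, and $h$ an ample Weil height on its usual compactification (see section \ref{moduli}). We write (V) for Vojta's inequality with truncated counting functions, stated in subsection \ref{vojta}. Here is our main result.

\begin{mainthm}
Assume {\rm(V)}, and let $g\geq3$ and $d\geq1$. There are a proper closed subset $Z\subset H_g$ and a constant $c$, depending only on $g$ and $d$, with the following property. Let $K$ be a number field of degree at most $d$ and absolute discriminant $D_K$. Let $C$ be a hyperelliptic curve of genus $g$ over $K$, with Jacobian $J$, such that $[C]\notin Z$ and $h([C])\geq c(1+\log D_K)$. Then
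\[
[\GSp_{2g}(\Zh):\operatorname{im}\rho_J]\leq c,
\]
and $\rho_{J,\ell}$ is surjective for every prime $\ell>c$ not dividing $D_K$.
\end{mainthm}

For a fixed field $K$, the height condition removes only finitely many points of $H_g(K)$, so Serre's question has a positive answer on a dense Zariski open subset of $H_g$. Nothing is assumed about the reduction of $C$, and the primes $\ell$ of bad reduction are included. Some closed subset must be removed, because of the Jacobians with extra endomorphisms. The same conclusion holds for pencils of arbitrary curves with three nodal fibres (Theorem \ref{pencils}).

Two limitations should be stated. We have not checked the announced proofs of (V), so we carry it as a hypothesis; their Lean formalisations are reported to have been independently validated \cite[footnote 1]{BMV}. Also, we do not reach uniformity for \emph{all} abelian varieties with endomorphism ring $\Z$, since $Z$ may contain such Jacobians.

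The proof has four steps.

$(\textbf{\emph{0}})$ In section \ref{setup}, we carry the counting argument of \cite{Turcas} over to any dimension and to prime powers. This gives uniform absolute irreducibility.

$(\textbf{\emph{I}})$ In section \ref{local}, we show that a \emph{single} place of mildly bad reduction, of large residue characteristic, then bounds the adelic index (Theorem \ref{index}). The model is Hall's use of a transvection \cite{Hall}. We also have to allow two nodes or a cusp, and to treat the prime $\ell$ lying under that place.

$(\textbf{\emph{II}})$ In the Appendix, we classify the divisors over the compactified moduli space which have log discrepancy at most $1$, by a computation in the style of Reid--Tai and Harris--Mumford \cite{HarrisMumford}. From genus $3$ on, those lying over the boundary all give the reduction types of step $(I)$.

$(\textbf{\emph{III}})$ In section \ref{moduli}, Vojta's inequality forces every rational point outside a closed subset to meet one of these divisors, with small multiplicity, at some large prime. (For an earlier use of (V) on moduli spaces, see \cite{AVA}.) Section \ref{end} puts the pieces together.

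\section*{Notations}

\begin{tabular}{ll}
$G_K$, $Nv$ & the absolute Galois group of $K$, and the norm of a finite place $v$.\\
$A$ & a principally polarised abelian variety of dimension $g\geq3$ over $K$.\\
$\End(A)$ & its ring of endomorphisms over $\Kb$.\\
$\dagger$, $\Tr$ & the Rosati involution, and the trace on $H_1(A(\C),\Z)$.\\
$\Sp(\ell^j)$ & the kernel of $\Sp_{2g}(\Z_\ell)\to\Sp_{2g}(\Z/\ell^j\Z)$.\\
$\omega$ & a primitive cube root of unity.
\end{tabular}

\smallskip\noindent Heights are absolute and logarithmic.

\section{Setup and tools for irreducibility}\label{setup}

\subsection{Vojta's inequality and a uniform count}\label{vojta}

\begin{hyp}
Let $X$ be a smooth projective variety over a number field $k$, $D$ a simple normal crossings divisor and $L$ a big divisor on $X$. Fix a model of $(X,D)$ outside a finite set of primes $S$, and let $\varepsilon>0$, $d\geq1$. There is a proper closed subset $Z\supset D$ such that, for all $K\supset k$ with $[K:\Q]\leq d$ and all $x\in(X\setminus Z)(K)$,
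\[
h_{K_X+D}(x)\leq N^{(1)}(x)+\frac{\log D_K}{[K:\Q]}+\varepsilon h_L(x)+O(1),
\qquad N^{(1)}(x):=\sum_{\substack{v\nmid S\\ x\bmod v\,\in D}}\frac{\log Nv}{[K:\Q]},
\]
where the $O(1)$ depends neither on $K$ nor on $x$.
\end{hyp}

This is Conjecture 2.3 of \cite{Vojta}. It is stated there for $K=k(x)$, but the right-hand side does not decrease when $K$ grows. Taking $D=0$ gives the Bombieri--Lang conjecture over number fields.

\begin{prop}\label{count}
Assume {\rm(V)}. There is a constant $U=U(g,k,d)$ with the following property. If $[K:\Q]\leq d$ and $\ell$ is any prime, the principally polarised abelian varieties over $K$ which receive a $K$-isogeny of $\ell$-power degree from $A^k$ fall into at most $U$ isomorphism classes over $\Kb$.
\end{prop}

\begin{proof}
This is the argument of \cite[Lemmas 2.2 and 2.4]{Turcas}. Let $m\neq\ell$ be one of the two smallest primes above $12gk$. Every subvariety of positive dimension of the moduli space $\mathcal A_{gk}(m)$ is of general type \cite[Theorem 1.4]{Brunebarbe}. Under Bombieri--Lang, the number of points of such a variety over a number field is bounded in terms of the degree of the field (\cite[Theorem 1.7]{AV} and \cite{Abramovich}). All the varieties in the statement acquire a full level $m$ structure over the same field $K(A[m])$, whose degree is bounded.
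\end{proof}

\subsection{Lattices and principal polarisations}

\begin{defi}
Let $q$ be a power of a prime $\ell$. The $G_K$-module $A[q]$ is \emph{degenerate} if $G_K$ stabilises a nonzero proper $\Z/q\Z$-direct summand, or commutes with an endomorphism of $A[q]$ which is not scalar on $A[\ell]$.
\end{defi}

For $q=\ell$, this just means that $A[\ell]$ is not absolutely irreducible.

\begin{prop}\label{irred}
Assume {\rm(V)}. There is $q_0=q_0(g,d)$ such that if $[K:\Q]\leq d$ and $A[q]$ is degenerate for some $q\geq q_0$, there exists $\phi\in\End(A)\setminus\Z$ with $\Tr(\phi^\dagger\phi)\leq2gq^4$.
\end{prop}

\begin{proof}
Let $W\subset A[q]^2$ be the square of the stable summand, or the graph of the endomorphism, and let $W^\perp$ be its orthogonal for the Weil pairing. Both are $G_K$-stable, and
\begin{equation}\label{exotic}
\text{neither $W$ nor $W^\perp$ contains $A[\ell]\otimes y$ with $0\neq y\in\F_\ell^2$.}
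\end{equation}

We use the lattices of Kneser's neighbour construction. For each $b\in\{1,\dots,q\}^9$, the four squares theorem gives a vector $a=(1,b,*,*,*,*)\in\Z^{14}$ with $a\cdot a\equiv0 \bmod q^2$. Put
\[
L=\{y\in\Z^{14}: a\cdot y\equiv0\bmod q\}.
\]
These $q^9$ lattices are distinct. If $L^*$ is the dual lattice, $L^*/L\cong(\Z/q\Z)^2$ has the basis $u_1=(1,0,\dots,0)$, $u_2=a/q$, with $u_i\cdot u_i\in\Z$ and $u_1\cdot u_2=1/q$. Hence the natural polarisation of $A^2\otimes L$ has kernel $A[q]^2\oplus A[q]^2$, in which $W\oplus W^\perp$ is maximal isotropic. The quotient $B_L$ by this subgroup is principally polarised over $K$.

Write $H=H_1(A(\C),\Z)$. The homology $\Lambda_L$ of $B_L$ satisfies
\[
qH^{28}\subset H\otimes L^2\subset\Lambda_L\subset H\otimes(L^*)^2\subset q^{-1}H^{28},
\]
and its Riemann form is that of $A^{28}$. Moreover
\begin{equation}\label{recover}
\{y\in\Q^{28}:H\otimes y\subset\Lambda_L\}=L^2,
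\end{equation}
because an element of the left-hand side of order $\ell$ modulo $L^2$ would contradict \eqref{exotic}.

Suppose that there is no $\phi$ as in the statement. A polarised isomorphism $B_{L'}\to B_L$ over $\Kb$ is a matrix $\gamma\in M_{28}(\End(A)\otimes\Q)$ with $\gamma^\dagger\gamma=1$. The entries $\phi$ of $q^2\gamma$ lie in $\End(A)$ and satisfy $\Tr(\phi^\dagger\phi)\leq2gq^4$, so they are integers. By \eqref{recover}, $\gamma$ is then an isometry from $L'^2$ onto $L^2$.

Now fix $L$. The group $\gamma(\Z^{28})/L^2$ is a subgroup of $(L^*/L)^2$ with two generators, so it has at most $q^8$ possible values. Each value comes from at most $2^{28}\,28!$ matrices $\gamma$, and $\gamma$ determines $L'$. So the $B_L$ give at least $q/(2^{28}\,28!)$ isomorphism classes. For $q$ large, this contradicts Proposition \ref{count}.
\end{proof}

\begin{cor}\label{endo}
Assume {\rm(V)}. For each $d$ there is a closed subset $Z_0$ of the moduli space $\mathcal A_g$ such that every geometric point of $Z_0$ has endomorphism ring larger than $\Z$, and $Z_0$ contains every $A$ with $[K:\Q]\leq d$ and $\End(A)\neq\Z$.
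\end{cor}

\begin{proof}
All endomorphisms of $A$ are defined over $K(A[3])$ \cite{Silverberg}. An endomorphism which is primitive in $\End(A)/\Z$ is not scalar on any $A[\ell]$. Proposition \ref{irred}, applied over $K(A[3])$ to one fixed large prime $q$, gives $\phi\in\End(A)\setminus\Z$ with $\Tr(\phi^\dagger\phi)$ bounded. The existence of such a $\phi$ is a closed condition, because the scheme of endomorphisms with bounded $\Tr(\phi^\dagger\phi)$ is finite and unramified over the moduli stack.
\end{proof}

\subsection{Small elements of the symplectic group}

Let $V$ be a symplectic space of dimension $2g\geq6$ over an algebraically closed field $\Omega$ of characteristic $0$. We call $\gamma\in\Sp(V)$ \emph{small} if either $\gamma=1+N$ with $N^2=0$ and $N$ of rank $1$ or $2$, or $\gamma$ has order $3$ and fixes a subspace of codimension $2$. The next lemma belongs to a well-known circle of results (see \cite{GuralnickSaxl}), and has a short direct proof.

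\begin{lem}\label{lie}
Let $G\subset\GSp(V)$ be a closed subgroup whose identity component $G^\circ$ is irreducible. If $G$ contains a small element $\gamma$, then $G\supset\Sp(V)$.
\end{lem}

\begin{proof}
The derived algebra $\lieg$ of $\operatorname{Lie}G$ is a semisimple irreducible subalgebra of $\liesp(V)=\Sym^2V$. We first show that it contains some $N$ of rank $1$ or $2$ with $N^2=0$. This is clear if $\gamma$ is unipotent.

Otherwise, let $e,f$ be eigenvectors of $\gamma$ for $\omega,\omega^{-1}$, and let $V'$ be its fixed space. The eigenspaces $\lieg_\omega\subset eV'\oplus\Omega f^2$ and $\lieg_{\omega^{-1}}\subset fV'\oplus\Omega e^2$ of $\gamma$ are dual to each other, and nonzero by Schur's lemma. The subalgebra they generate is an ideal of $\lieg$. If they were lines, spanned by $eu+\lambda f^2$ and $fu'+\lambda'e^2$, this ideal would kill the nonzero space $\{e,f,u,u'\}^\perp$, against irreducibility. So $\dim\lieg_\omega\geq2$, and $\lieg_\omega$ contains a nonzero element $N=eu$.

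An $\mathfrak{sl}_2$-triple of $\lieg$ through $N$ gives gradings $V=V_1\oplus V_0\oplus V_{-1}$ and $\lieg=\bigoplus\lieg_i$, with $V_1=\operatorname{im}N$ and $\lieg_2\subset\Sym^2V_1$. By irreducibility and the Poincar\'e--Birkhoff--Witt theorem, $V_1$ is irreducible under $\lieg_0$ and $V_0=\lieg_{-1}V_1$. Suppose that $N=xy$ has rank $2$. If $\lieg_2=\Omega N$, then $\lieg_0$ preserves $\Omega x$, which is impossible. So $\lieg_2$ contains a pencil of binary quadratic forms, hence a square.

We may therefore assume that $N=e^2$, $V_1=\Omega e$ and $V_{-1}=\Omega f$. The equality $V_0=\lieg_{-1}e$ gives $\lieg_{-1}=fV_0$, and likewise $\lieg_1=eV_0$. Together with $e^2$ and $f^2$, these spaces generate $\liesp(V)$.
\end{proof}

\section{Application of local monodromy}\label{local}

In this section $[K:\Q]\leq d$, and $v$ is a place of $K$ of residue characteristic $p\geq5$. Let $F$ be the completed maximal unramified extension of $K_v$, with uniformiser $\pi$, $v(\pi)=1$.

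\begin{defi}
Let $\nu\geq1$. The place $v$ is \emph{$\nu$-mild} for $A$ in each of the following two cases.

$\bullet$ (Nodal case) $A_F$ has semistable reduction of toric rank $1$ or $2$, with component group of order at most $\nu$.

$\bullet$ (Cuspidal case) $A$ has good reduction over $F'=F(\pi^{1/3})$, and a generator $\s$ of $\Gal(F'/F)$ acts on the special fibre with fixed locus of dimension $g-1$.
\end{defi}

\subsection{Nodal case}

\begin{lem}\label{nodal}
Suppose that $v$ is $\nu$-mild and nodal.

$(a)$ For $\ell\neq p$, some element of $G_F$ acts on $T_\ell A$ as a small element $1+N$, with $N\not\equiv0\bmod\ell^j$ whenever $\ell^j>\nu$.

$(b)$ If $p>\nu$, some element of $G_F$ acts on $A[p]$ as $1+N$, with $N^2=0$ and $N$ of rank $1$ or $2$.
\end{lem}

\begin{proof}
Write $A(\overline F)=\mathcal G(\overline F)/u(Y)$, where $\mathcal G$ is a semi-abelian scheme over $\mathcal O_F$ with torus $T$, and $u:Y\to\mathcal G(F)$ is the period lattice. We have $\mathcal G(F)=\mathcal G(\mathcal O_F)\times\pi^{X_*(T)}$. Following \cite{Raynaud94}, decompose accordingly $u(y)=u^1(y)\,\pi^{\mu(y)}$. The map $\mu:Y\to X_*(T)$ is injective, and its cokernel is the component group. For $\ell\neq p$, inertia acts on $T_\ell A$ through the powers of $1+N$, where $N$ is induced by $\mu$ \cite[Expos\'e IX]{SGA7}. This gives $(a)$.

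For $(b)$, put $t=v(p)\,p/(p-1)$. By Fontaine's theorem \cite{Fontaine}, the ramification groups $G_F^{t'}$ with $t'>t-1$ act trivially on the points of every finite flat group scheme over $\mathcal O_F$ killed by $p$. On the other hand, $t$ is the last ramification break of $F(\mu_p,\pi^{1/p})/F$, so some $\tau\in G_F^t$ moves $\pi^{1/p}$.

A point of $A[p]$ is represented by $z\,\pi^{\mu(y)/p}$ with $z^p=u^1(y)$. The $1$-motive $u^1$ has good reduction, so its $p$-torsion is finite flat and $\tau$ fixes $z$. Hence $\tau-1$ is a nonzero multiple of the composite map
\[
A[p]\twoheadrightarrow Y/pY\xrightarrow{\ \mu\ }T[p]\hookrightarrow A[p].
\]
The middle arrow is bijective since $p>\nu$.
\end{proof}

\subsection{Cuspidal case}

For $\ell\neq p$, the group $G_F$ acts on $T_\ell A$ through $\s$ \cite{SerreTate}, which is a small element of order $3$. For $\ell=p$, this element need not lie in the image of inertia. We show that it lies in its Zariski closure ``in bounded degree'', in the spirit of Serre's tame inertia tori \cite{Serre86}.

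\begin{lem}\label{cuspidal}
Suppose that $v$ is cuspidal and $p>3d+1$. The image of $G_F$ in $\GL(A[p])$ contains a semisimple element whose eigenvalues $t_1,\dots,t_{2g}$ have the following property. There are $k_1,\dots,k_{2g}\in\{0,1,2\}$, of which exactly one or two are nonzero, such that for all integers $c_j$,
\[
\prod_j t_j^{c_j}=1\quad\text{and}\quad 3d\sum_j|c_j|<p-1\qquad\Longrightarrow\qquad\sum_jc_jk_j\equiv0\bmod 3 .
\]
\end{lem}

\begin{proof}
Take a composition series of the $G_F$-module $A[p]$, and its schematic closure in the abelian scheme over $\mathcal O_{F'}$. Each subquotient $\mathcal H$ is finite flat and carries a semilinear action of $\s$. Its points form a line over a finite field $\F_{p^s}$, on which $G_F$ acts by a character $\chi$.

Since $e(F'/\Q_p)<p-1$, Raynaud's theory applies \cite[\S\S1.5, 3.3]{Raynaud74}. The action of $\F_{p^s}$ extends to $\mathcal H$, which is given by equations
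\[
X_i^p=\delta_iX_{i+1}\quad(i\in\Z/s\Z),\qquad 0\leq v(\delta_i)\leq v(p).
\]
Here $X_i$ generates the submodule of the augmentation ideal on which $\F_{p^s}^\times$ acts by the $i$-th fundamental character $\chi_i$. This submodule is stable under $\s$. If $\s(\pi^{1/3})=\omega\pi^{1/3}$, we can thus choose $X_i$ with $\s X_i=\omega^{k_i}X_i$ and $k_i\in\{0,1,2\}$. The function $Y_i=\pi^{-k_i/3}X_i$ is then defined over $F$.

For a nonzero point $x$ and $\tau\in G_F$, we get $\tau(Y_i(x))=\chi_i(\chi(\tau))\,Y_i(x)$. So $\chi_i\circ\chi$ is the tame character attached to the rational number
\[
\alpha_i=v(Y_i(x))=v(X_i(x))-k_i/3 .
\]
The equations show that $0\leq v(X_i(x))\leq d/(p-1)$, and that the denominator of $\alpha_i$ is prime to $p$.

All the subquotients together give $2g$ pairs $(\alpha_j,k_j)$. Choose an element of order prime to $p$ in the image of $G_F$ which generates its tame quotient. Its eigenvalues satisfy $\prod t_j^{c_j}=1$ if and only if $\sum c_j\alpha_j\in\Z$. Under the bound of the statement, $\sum c_j\alpha_j$ differs from $-\sum c_jk_j/3$ by less than $1/3$. This proves the implication.

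It remains to count the nonzero $k_j$. On the special fibre of $\mathcal H$, the fixed subgroup scheme of $\s$ is cut out by the $X_i$ with $k_i\neq0$. Its order is therefore at most $p^{\#\{i\,:\,k_i=0\}}$. Taking $\s$-invariants is exact because $p\neq3$, and the invariants in the $p$-torsion of the special fibre of $A$ have order $p^{2g-2}$. So at most two of the $k_j$ are nonzero, and they are not all zero.
\end{proof}

\subsection{The index of the image}

\begin{thm}\label{index}
Assume {\rm(V)}. There are constants $p_0$ and $c_0$, depending only on $g\geq3$, $d$ and $\nu$, with the following property. If $[K:\Q]\leq d$, $\End(A)=\Z$ and $A$ has a $\nu$-mild place of residue characteristic $p>p_0$, then
\[
[\GSp_{2g}(\Zh):\operatorname{im}\rho_A]\leq c_0,
\]
and $\operatorname{im}\rho_{A,\ell}\supset\Sp_{2g}(\F_\ell)$ for every $\ell>p_0$.
\end{thm}

\begin{proof}
\emph{Large primes.} We first find $p_0\geq5$ such that the last assertion holds whatever $p\geq5$ is. Otherwise, there are varieties $A_i$ and primes $\ell_i\to\infty$ such that $\G_i=\operatorname{im}\rho_{A_i,\ell_i}$ does not contain $\Sp_{2g}(\F_{\ell_i})$. Let $\Omega$ be a nonprincipal ultraproduct of the fields $\overline\F_{\ell_i}$, which is algebraically closed of characteristic $0$. Let $G\subset\GSp_{2g}(\Omega)$ be the Zariski closure of the ultraproduct of the $\G_i$.

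By \L o\'s's theorem, the equations of $G^\circ$ cut out subgroups of bounded index in almost all $\G_i$. These subgroups are absolutely irreducible, by Proposition \ref{irred} applied over the corresponding extensions. So $G^\circ$ is irreducible.

Next, $G$ contains a small element. This is immediate from the two previous subsections, unless almost all the mild places are cuspidal and lie above $\ell_i$. In that case, Lemma \ref{cuspidal} gives a semisimple $\tau\in G$ and integers $k_j$ such that every multiplicative relation among the eigenvalues of $\tau$ is satisfied by the $\omega^{k_j}$. The Zariski closure of $\langle\tau\rangle$ is defined by these relations, so it contains $\operatorname{diag}(\omega^{k_j})$. This element has order $3$, and it fixes a subspace of dimension at least $2g-2>g$. It therefore lies in $\Sp_{2g}$ and is small.

By Lemma \ref{lie}, $G\supset\Sp_{2g}$. Hence almost all $\G_i$ act irreducibly on $\liesp_{2g}(\overline\F_{\ell_i})$. Their order is divisible by $\ell_i$, since Jordan's theorem would otherwise give abelian subgroups of bounded index. Let $\widetilde\G_i\subset\Sp_{2g}$ be the algebraic group generated by the one-parameter groups $t\mapsto u^t$, for $u\in\G_i$ of order $\ell_i$. Its Lie algebra is nonzero and $\G_i$-stable, so $\widetilde\G_i=\Sp_{2g}$. By Nori's theorem \cite[Theorem B]{Nori}, for $\ell_i$ large the elements of order $\ell_i$ of $\G_i$ and of $\widetilde\G_i(\F_{\ell_i})$ generate the same group. Thus $\G_i\supset\Sp_{2g}(\F_{\ell_i})$, a contradiction.

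\emph{Small primes.} From now on $p>p_0$. Fix $\ell\leq p_0$. We claim that the closed commutator subgroup of the $\ell$-adic image contains $\Sp(\ell^j)$, for some $j$ independent of $A$. If not, take a sequence of images $\G_i\subset\GSp_{2g}(\Z_\ell)$ for which this fails with $j=i$. After passing to a subsequence, the reductions of the $\G_i$ modulo each power of $\ell$ are eventually constant. They define a closed subgroup $\G$. The small elements of the $\G_i$ have a limit point in $\G$, and it is still small (in the nodal case, by Lemma \ref{nodal}$(a)$).

For each $j_0$, the kernel of reduction modulo $\ell^{j_0}$ in $\G$ is absolutely irreducible. Indeed, a saturated stable sublattice, or a commuting endomorphism which is primitive modulo scalars, would make $A_i[\ell^j]$ degenerate over $K_i(A_i[\ell^{j_0}])$ for any $j$ and all large $i$. Proposition \ref{irred} forbids this.

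By Lemma \ref{lie}, the Zariski closure of $\G$ contains $\Sp_{2g}$. The Lie algebra of $\G$ is then normalised by $\Sp_{2g}$, and it is not scalar, so it contains $\liesp_{2g}$. Hence $\overline{[\G,\G]}\supset\Sp(\ell^j)$ for some $j\geq2$. For $i$ large, $\overline{[\G_i,\G_i]}$ has the same reduction modulo $\ell^{j+1}$ as $\overline{[\G,\G]}$. Taking successive $\ell$-th powers shows that it contains $\Sp(\ell^j)$, a contradiction.

\emph{All primes together.} Let $H\subset\Sp_{2g}(\Zh)$ be the closed commutator subgroup of $\operatorname{im}\rho_A$. For $\ell>p_0$ it maps onto $\Sp_{2g}(\F_\ell)$, hence onto $\Sp_{2g}(\Z_\ell)$ by Serre's lifting lemma \cite{Serre86}. These groups have distinct simple quotients, so by Goursat's lemma $H$ maps onto $P=\prod_{\ell>p_0}\Sp_{2g}(\Z_\ell)$.

Let $H'$ be the image of $H$ in $\prod_{\ell\leq p_0}\Sp_{2g}(\Z_\ell)$. Its intersection with $\prod_{\ell\leq p_0}\Sp(\ell)$ is pronilpotent, hence equal to the product of its projections. So $H'$ has bounded index. The index of $H$ in $H'\times P$ is the order of a common quotient $Q$ of $H'$ and $P$. As $Q$ is a quotient of $H'$, the part of its order made of primes above $p_0$ is bounded. Each $\Sp_{2g}(\Z_\ell)$ is generated by pro-$\ell$ subgroups, so $Q$ is a quotient of a fixed finite subproduct of $P$. This bounds the remaining part of its order.

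Thus $H$ has bounded index in $\Sp_{2g}(\Zh)$. Finally, the multiplier of $\rho_A$ is the cyclotomic character, whose image has index at most $d$.
\end{proof}

\section{Vojta's inequality on the moduli space}\label{moduli}

Put $n=2g+2\geq8$, and let $\Mb=\Mb_{0,n}$ be the moduli space of stable $n$-pointed curves of genus $0$. A node has \emph{type $j$}, where $2\leq j\leq n/2$, if it separates $j$ markings from the others. Let $B_j$ be the corresponding boundary divisor, and $B=\sum B_j$. The divisor $K_{\Mb}+B$ is ample, and (see \cite[\S3]{KeelMcKernan})
\[
K_{\Mb}+B\sim_\Q\kappa:=\sum_j\kappa_jB_j,\qquad \kappa_j=\frac{(j-1)(n-j-1)}{n-1}.
\]
As $n\geq8$, we have
\begin{equation}\label{kappa}
\kappa_2\geq\tfrac57,\qquad\kappa_3\geq\tfrac87,\qquad\kappa_j\geq\tfrac97\quad(j\geq4).
\end{equation}
Let $\Sigma\subset\Mb$ be the closed set of points which have at least three nodes, or are fixed by a permutation moving at least five markings.

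The projective variety $M=\Mb/\gS_n$ contains $H_g=M_{0,n}/\gS_n$, and $h$ is an ample height on $M$. For a suitable $N$, there is an $\gS_n$-invariant $N$-canonical form $\eta$ over $\Q$ with divisor $N(\kappa-B)$. It descends to $M$.

Let $E$ be a prime divisor on a smooth variety birational to $M$, and $w$ an extension of the valuation $\ord_E$ to the function field of $\Mb$. We put
\[
a(E)=1+\ord_E(\eta)/N,\qquad\beta_j(E)=w(B_j),\qquad\beta(E)=w(B).
\]
The following proposition is proved in the Appendix.

\begin{prop}\label{discrep}
$(a)$ We always have $a(E)\geq5/14$. If $\beta(E)=0$, then $a(E)\geq1$.

$(b)$ Suppose that $\beta(E)>0$ and $a(E)\leq1$. Then the centre of $w$ is not contained in $\Sigma$, and either $\beta(E)=\beta_2(E)\leq1$, or else $\beta(E)=\beta_3(E)=1/3$ and $a(E)\geq5/7$.
\end{prop}

Choose a resolution $X\to M$ over $\Q$ and a simple normal crossings divisor $D=\sum D_i$ on $X$ such that :

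$\bullet$ $X\setminus D$ maps isomorphically to an open subset of $H_g$ over which $\Mb\to M$ is \'etale.

$\bullet$ The preimage of $\Sigma/\gS_n$ is a union of components of $D$.

\noindent Then $K_X+D\sim_\Q\sum a(D_i)D_i$. The divisor $B_j$ descends to a $\Q$-Cartier divisor on $M$, whose pullback to $X$ is $\sum_i\beta_j(D_i)D_i$. In particular $L=\sum\beta(D_i)D_i$ is big, since $\kappa$ is ample and supported on $B$. All these data and relations extend over $\Z[1/S]$, for a finite set of primes $S$ containing those up to $n$.

For $x\in(X\setminus D)(K)$ and $v\nmid S$, let $m_{v,i}$ be the intersection multiplicity of $x$ with $D_i$ at $v$. For a vector $m=(m_i)$, write $a(m)=\sum m_i\,a(D_i)$, and define $\beta_j(m)$ and $\beta(m)$ in the same way.

\begin{defi}
A place $v\nmid S$ is \emph{light} for $x$ if $\beta(m_v)>0$ and $a(m_v)\leq1$.
\end{defi}

\begin{prop}\label{light}
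Assume {\rm(V)}. There is $\delta>0$, and for each $d$ a proper closed subset $Z_1\supset D$ of $X$, such that for $[K:\Q]\leq d$ and $x\in(X\setminus Z_1)(K)$,
\[
N_{\rm light}(x):=\sum_{v\text{ light}}\frac{\log Nv}{[K:\Q]}\ \geq\ \frac\delta2\,h_L(x)-\log D_K-O(1).
\]
\end{prop}

\begin{proof}
Since all $a(D_i)$ are positive, only finitely many vectors $m$ of nonnegative integers have $a(m)<2$. Using Proposition \ref{discrep}$(a)$, we can therefore choose $\delta>0$ such that every $m\neq0$ satisfies $a(m)-\delta\beta(m)\geq0$, and even
\[
a(m)-\delta\beta(m)\geq1\qquad\text{unless $\beta(m)>0$ and $a(m)\leq1$.}
\]
The divisor $\sum(a(D_i)-\delta\beta(D_i))D_i$ is effective, so its local heights at the infinite places and at the places above $S$ are bounded below. Therefore
\[
h_{K_X+D}(x)-\delta h_L(x)\geq\sum_{v\nmid S}\bigl(a(m_v)-\delta\beta(m_v)\bigr)\frac{\log Nv}{[K:\Q]}-O(1)\geq N^{(1)}(x)-N_{\rm light}(x)-O(1).
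\]
Comparing with (V) for $\varepsilon=\delta/2$ gives the result.
\end{proof}

\begin{lem}\label{lightmild}
There is a constant $\nu=\nu(g)$ with the following property. Let $C$ be a hyperelliptic curve over $K$ with moduli point $x\in X\setminus D$, and let $v$ be light for $x$. Then, over an extension of $K$ of degree at most $\nu$, the Jacobian $J$ has a $\nu$-mild place above $v$.
\end{lem}

\begin{proof}
Order the branch points of $C$, and consider the stable reduction at $v$ of this $n$-pointed line. The thicknesses of its nodes of type $j$, measured with $v$, add up to $\beta_j(m_v)$. By Proposition \ref{discrep}$(a)$, we have $\sum_i m_{v,i}\leq2$, and every $D_i$ with $m_{v,i}>0$ falls under Proposition \ref{discrep}$(b)$. So the stable reduction does not lie in $\Sigma$. As $5/7+5/14>1$, there are two cases.

\emph{First case : $\beta(m_v)=\beta_2(m_v)\leq2$.} There are one or two nodes, all of type $2$. Over $\Kb_v$, the curve has an equation $y^2=\prod(z-z_i)$, where the $z_i$ are integral and distinct modulo $v$, apart from one or two pairs with $0<v(z_i-z_j)\leq2$. The stable reduction of $C$ is thus irreducible, with one or two nodes, of thickness at most $4$. Over $K(J[15])$, the Jacobian is semistable of toric rank $1$ or $2$. Its component group has order at most $(4e)^2$, where $e\leq[K(J[15]):K]$ is the ramification index. This is the nodal case.

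\emph{Second case : $\beta(m_v)=\beta_3(m_v)=1/3$.} Inertia permutes the branch points through a cyclic group, of order $e$ say, which fixes the stable reduction. A generator therefore moves at most four points. All thicknesses lie in $\frac1e\Z$, so this generator is a $3$-cycle and there is exactly one node. On the larger component, the generator fixes the node and at least two markings, so it acts trivially.

With $F$ and $\pi$ as in section \ref{local}, the curve then has an equation $y^2=\lambda f_1(z)f_2(z)$ over $F$. Here $f_1$ is an Eisenstein cubic, and $f_2$ has $2g-1$ distinct nonzero roots modulo $v$. Replace $K$ by a quadratic extension ramified at $v$, so that $\lambda$ and $\pi$ become squares locally. Over $F(\pi^{1/6})$, the stable reduction of $C$ has two components meeting at one point. One is $y^2=z\overline{f_2}(z)$, of genus $g-1$. The other is an elliptic curve $y_1^2=z_1^3-1$, where $z_1,y_1$ are unit multiples of $z/\pi^{1/3}$ and $y/\sqrt{\lambda\pi}$. The group $\Gal(F(\pi^{1/6})/F(\pi^{1/2}))$ acts trivially on the first and with order $3$ on the second. This is the cuspidal case.
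\end{proof}

\section{End of the proof and pencils of curves}\label{end}

\begin{proof}[Proof of the main theorem]
The generic hyperelliptic Jacobian has endomorphism ring $\Z$ (see \cite{Zarhin}). So the set $Z_0$ of Corollary \ref{endo} has proper preimage in $H_g$. Since $L$ is big, we can enlarge the set $Z_1$ of Proposition \ref{light} so that $h\leq c_1h_L+c_1$ outside it, for some $c_1>0$. Let $Z\subset H_g$ be the union of the preimage of $Z_0$ and of the image of $Z_1$.

Take $\nu$ from Lemma \ref{lightmild}, and $p_0,c_0$ from Theorem \ref{index} applied with degree $\nu d$. The places of residue characteristic at most $p_0$ contribute at most $\sum_{p\leq p_0}\log p$ to $N_{\rm light}$. Hence, for $c$ large enough, Proposition \ref{light} shows that every curve $C$ as in the theorem has a light place of residue characteristic $p>p_0$. We also have $\End(J)=\Z$. By Lemma \ref{lightmild}, Theorem \ref{index} applies to $J$ over an extension of degree at most $\nu$.

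This bounds the index, and shows that $\operatorname{im}\rho_{J,\ell}\supset\Sp_{2g}(\F_\ell)$ for $\ell>p_0$. When $\ell\nmid D_K$ the cyclotomic character modulo $\ell$ is onto, so $\rho_{J,\ell}$ is surjective.
\end{proof}

On a base of dimension one the exceptional closed set is finite, and the curves need not be hyperelliptic.

\begin{thm}\label{pencils}
Assume {\rm(V)}. Let $(C_t)$ be a flat projective family of curves over $\P^1$, defined over a number field $k$. Suppose that the geometric generic fibre is smooth of genus $g\geq3$ and that its Jacobian has endomorphism ring $\Z$. Suppose also that at least three geometric fibres are integral with a single singular point, which is a node. For every $d$ there is $c$ such that
\[
[\GSp_{2g}(\Zh):\operatorname{im}\rho_{\operatorname{Jac}C_t}]\leq c
\]
for all $K\supset k$ with $[K:\Q]\leq d$ and all $t\in K$ with $h(t)\geq c(1+\log D_K)$.
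\end{thm}

\begin{proof}
Let $D\subset\P^1$ be the reduced divisor of these nodal fibres, of degree $s\geq3$. By (V),
\[
(s-2-\tfrac18)\,h(t)\leq N^{(1)}(t)+\log D_K+O(1).
\]
The places where $t$ meets $D$ with multiplicity at least $4$ contribute at most $s\,h(t)/4+O(1)$ to $N^{(1)}(t)$. So the places of multiplicity $1$, $2$ or $3$ contribute at least $h(t)/8-\log D_K-O(1)$. At such a place, outside a fixed finite set of primes, $C_t$ reduces to an irreducible curve with one node of bounded thickness. The place is therefore $\nu$-mild for a fixed $\nu$. By Corollary \ref{endo}, only finitely many $t$ have $\End(\operatorname{Jac}C_t)\neq\Z$. We conclude by Theorem \ref{index}, as above.
\end{proof}

This applies to Lefschetz pencils of plane curves of degree at least $4$. It also applies to the families $y^2=f(z)(z-t)$, with $f$ squarefree of degree $2g\geq6$.

Let us indicate where the method stops. Each node contributes $\kappa_2/2$ to the number $a$, and Vojta's inequality produces places with $a\leq1$. The inequality $3\kappa_2/2>1$, which holds exactly when $g\geq3$, is what limits us to two nodes. Three would be too many : if $3\mid g$, a unipotent element of rank $3$ lies in $\Sp_{2g/3}\otimes\,\mathrm{SO}_3$, and Lemma \ref{lie} fails. A subvariety of $H_g$ may well have only degenerations of this kind, which is why we cannot run an induction on the components of $Z$. Finally, our compactness arguments give no explicit value for $c$.

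\section{Appendix : Divisors of small discrepancy}

We prove Proposition \ref{discrep}, working over $\C$. The inertia group of $w$ in $\gS_n$ is cyclic. Choose its generator $\s$ so that every nonzero function $z$ with $\s z=e^{2i\pi\theta}z$ has $w(z)\equiv\theta\bmod1$. The \emph{age} of a representation of $\langle\s\rangle$ is the sum of the $\theta\in[0,1)$ over its eigenvalues $e^{2i\pi\theta}$.

Let $P$ be a general point of the centre of $w$. It is fixed by $\s$, so $\s$ acts on the corresponding pointed curve and on its dual tree.

\subsection*{A lower bound for $a(E)$}

Let $z_1,\dots,z_{n-3}$ be local coordinates at $P$. The form $\bigwedge dz_j/z_j$ has at most a simple pole along the divisor defining $w$. By the Hurwitz formula,
\begin{equation}\label{coords}
a(E)\geq w(\kappa)-w(B)+\sum_jw(z_j).
\end{equation}
Each node $\epsilon$ corresponds to a branch $u_\epsilon=0$ of $B$, and we call $l_\epsilon=w(u_\epsilon)>0$ its \emph{length}. By averaging, we may assume that $\s$ permutes the lines $\C u_\epsilon$.

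For an orbit of $o$ nodes, take as coordinates the eigenvectors of $\s$ in the span of the $u_\epsilon$. Their valuations are at least $l_\epsilon$, and they are distinct elements of one coset of $\frac1o\Z$. So their sum is at least $o\,l_\epsilon+(o-1)/2$. Complete these coordinates by eigenfunctions lifting a basis of the cotangent space of the stratum through $P$. Then \eqref{coords} becomes
\begin{equation}\label{main}
a(E)\geq\alpha+\sum_\epsilon\kappa_{j(\epsilon)}\,l_\epsilon .
\end{equation}
Here $j(\epsilon)$ is the type of $\epsilon$, and $\alpha$ is the age of that cotangent space plus the sum of $(o-1)/2$ over the orbits of nodes.

Call \emph{parameters} of a subcurve its nodes and the moduli of its components. If $\s$ cyclically permutes $r$ subcurves with $k$ parameters each, they contribute at least $k(r-1)/2$ to $\alpha$. Indeed, the moduli form a representation induced from $\langle\s^r\rangle$, and the orbits of nodes have sizes divisible by $r$.

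In particular, if $\s$ exchanges the two sides of a node, each side has $n/2-2\geq2$ parameters. Then $\alpha\geq1$ and $a(E)>1$. We exclude this case from now on, so that the components fixed by $\s$ form a nonempty subtree $\mathcal T$.

\subsection*{Contribution of a fixed component}

For $u\in\mathcal T$, let $r_u$ be the order of $\s$ on the component $u$. Let $n_u$ be the number of markings whose nearest component in $\mathcal T$ is $u$. The action of $\s$ on the parameter of a node is the product of its actions on the two branches. Hence
\begin{equation}\label{length}
l_\epsilon\in\frac1{\operatorname{lcm}(r_u,r_{u'})}\Z\qquad\text{if $\epsilon$ joins $u,u'\in\mathcal T$.}
\end{equation}

Suppose that $r=r_u\geq2$, in which case we say that $u$ \emph{rotates}. Let $f$ be the number of fixed points of the rotation which are nodes or markings. The other special points of $u$ form free orbits. Each point of such an orbit is a marking (put $i=1$), or carries a subcurve with $i$ markings and $i-1$ parameters, the attaching node included. Counting also the positions of its $r$ points, the orbit contributes at least $i(r-1)/2$.

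To get the age of the moduli of $u$, we must subtract the age of $\mathfrak{sl}_2$, which is $1$, and add those of the $f$ special fixed points. Let $m$ be the number of markings accounted for by the free orbits, a positive multiple of $r$. The contribution $\alpha_u$ of $u$ and these subcurves to $\alpha$ then satisfies
\[
\alpha_u\geq\frac{(r-1)m}{2r}-c_f,\qquad c_0=1,\quad c_1=1-\frac1r,\quad c_2=0 .
\]

If $\mathcal T=\{u\}$, then $m=n-f$, and this gives $\alpha_u\geq1$ because $n\geq8$. Otherwise $u$ has one or two neighbours in $\mathcal T$. With one neighbour, $(f,m)$ is $(1,n_u)$ or $(2,n_u-1)$. With two, $(f,m)=(2,n_u)$. The cases where the lower bound is less than $1$ are the following :
\[
\begin{array}{c|ccccc|c}
&\multicolumn{5}{c|}{\text{one neighbour}}&\text{two neighbours}\\ \hline
(n_u,r_u)&(2,2)&(3,3)&(3,2)&(4,2)&(4,4)&(2,2)\\
\alpha_u\geq&0&1/3&1/2&1/2&3/4&1/2
\end{array}
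\]

\subsection*{Proof of Proposition \ref{discrep}}

Suppose first that $\beta(E)=0$, so that the curve is smooth. If $\s\neq1$, we have just seen that $\alpha\geq1$. If $\s=1$, we apply \eqref{coords} with a coordinate vanishing on the centre. In both cases $a(E)\geq1$.

Now suppose that $\beta(E)>0$ and $a(E)\leq1$. By \eqref{main} we have $\alpha<1$, so every rotating component appears in the table. We use \eqref{kappa}, \eqref{main} and \eqref{length} to eliminate most entries.

$\bullet$ Let $u$ rotate and have two neighbours. Since $n-2\geq6$, one of its two nodes in $\mathcal T$ has type at least $3$. Let $u'$ be the other end of this node. According as $r_{u'}\leq2$, $r_{u'}=3$ or $r_{u'}=4$, the number $a(E)$ is at least
\[
\tfrac12+\tfrac12\cdot\tfrac87,\qquad\tfrac12+\tfrac13+\tfrac16\cdot\tfrac87=\tfrac{43}{42},\qquad\text{or}\qquad\tfrac12+\tfrac34 .
\]
All three exceed $1$, so only leaves of $\mathcal T$ can rotate.

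$\bullet$ If two rotating leaves were adjacent, we would have $n_u+n_{u'}=n\geq8$. Then $n_u=n_{u'}=4$ and $\alpha\geq1$, which is excluded. So the node joining a rotating leaf $u$ to the rest of $\mathcal T$ has type $n_u$ and length in $\frac1{r_u}\Z$.

$\bullet$ The leaves $(3,2)$, $(4,2)$ and $(4,4)$ then give the lower bounds $\frac12+\frac47$, $\frac12+\frac9{14}$ and $\frac34+\frac9{28}$. All three exceed $1$.

The only rotating components are therefore leaves $(2,2)$ and $(3,3)$. Their only free orbit consists of markings, so $\mathcal T$ is the whole tree. A node between two components which do not rotate has length at least $1$, so it has type $2$. Hence every node is of one of two kinds :

$\bullet$ It has type $2$ and length in $\frac12\Z$. It contributes at least $\frac57l_\epsilon\geq\frac5{14}$ to \eqref{main}.

$\bullet$ It attaches a leaf $(3,3)$ and has length in $\frac13\Z$. With this leaf, it contributes at least $\frac13+\frac87l_\epsilon\geq\frac57$.

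\noindent This proves $(a)$. Since $\frac57+\frac5{14}>1$ and $\frac13+\frac87\cdot\frac23>1$, a node of the second kind is the only node and has length $1/3$. If all nodes are of the first kind, their total length is at most $1$, because $\frac32\cdot\frac57>1$. There are then at most two of them.

It remains to show that $P\notin\Sigma$. The largest component does not rotate, and it has $s\geq n-2$ special points. Suppose that the centre of $w$ did not dominate the factor $M_{0,s}$ of its stratum. Then one of the $\s$-invariant coordinates belonging to this factor could be chosen to vanish on the centre. This would add at least $1$ to the right-hand side of \eqref{main}, which is impossible.

So these $s\geq6$ points are general, and no nontrivial automorphism of $\P^1$ permutes them. A permutation fixing $P$ can thus move only the markings on the other components, and there are at most four of these. This completes the proof of $(b)$. \qed

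\begin{thebibliography}{99}\small

\bibitem{Abramovich} D. Abramovich, \emph{A high fibered power of a family of varieties of general type dominates a variety of general type}, Invent. Math. 128 (1997).

\bibitem{AVA} D. Abramovich and A. V\'arilly-Alvarado, \emph{Level structures on abelian varieties and Vojta's conjecture}, Compos. Math. 153 (2017).

\bibitem{AV} D. Abramovich and J. F. Voloch, \emph{Lang's conjectures, fibered powers, and uniformity}, New York J. Math. 2 (1996).

\bibitem{AnniDokchitser} S. Anni and V. Dokchitser, \emph{Constructing hyperelliptic curves with surjective Galois representations}, Trans. Amer. Math. Soc. 373 (2020).

\bibitem{BMV} J. S. Balakrishnan, J. S. M\"uller and J. Vonk, \emph{Local heights on non-split Cartan modular curves}, arXiv:2612.35425.

\bibitem{Brunebarbe} Y. Brunebarbe, \emph{A strong hyperbolicity property of locally symmetric varieties}, Ann. Sci. \'Ec. Norm. Sup\'er. 53 (2020).

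\bibitem{EHK} J. Ellenberg, C. Hall and E. Kowalski, \emph{Expander graphs, gonality, and variation of Galois representations}, Duke Math. J. 161 (2012).

\bibitem{Fontaine} J.-M. Fontaine, \emph{Il n'y a pas de vari\'et\'e ab\'elienne sur $\Z$}, Invent. Math. 81 (1985).

\bibitem{SGA7} A. Grothendieck, \emph{Groupes de monodromie en g\'eom\'etrie alg\'ebrique (SGA 7 I)}, Lecture Notes in Math. 288 (1972).

\bibitem{GuralnickSaxl} R. Guralnick and J. Saxl, \emph{Generation of finite almost simple groups by conjugates}, J. Algebra 268 (2003).

\bibitem{Hall} C. Hall, \emph{An open-image theorem for a general class of abelian varieties}, Bull. Lond. Math. Soc. 43 (2011).

\bibitem{HarrisMumford} J. Harris and D. Mumford, \emph{On the Kodaira dimension of the moduli space of curves}, Invent. Math. 67 (1982).

\bibitem{KeelMcKernan} S. Keel and J. McKernan, \emph{Contractible extremal rays on $\Mb_{0,n}$}, Handbook of Moduli, vol. II (2013).

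\bibitem{LSTX} A. Landesman, A. Swaminathan, J. Tao and Y. Xu, \emph{Surjectivity of Galois representations in rational families of abelian varieties}, Algebra Number Theory 13 (2019).

\bibitem{LeFourn} S. Le Fourn, \emph{Surjectivity of Galois representations associated with quadratic $\Q$-curves}, Math. Ann. 365 (2016).

\bibitem{Lombardo} D. Lombardo, \emph{Explicit open image theorems for abelian varieties with trivial endomorphism ring}, preprint (2015).

\bibitem{Nori} M. Nori, \emph{On subgroups of $\GL_n(\F_p)$}, Invent. Math. 88 (1987).

\bibitem{OpenAI} OpenAI, \emph{Vojta's conjecture and strong Bombieri--Lang}, preprint, 11 December 2026.

\bibitem{Raynaud74} M. Raynaud, \emph{Sch\'emas en groupes de type $(p,\dots,p)$}, Bull. Soc. Math. France 102 (1974).

\bibitem{Raynaud94} M. Raynaud, \emph{1-motifs et monodromie g\'eom\'etrique}, Ast\'erisque 223 (1994).

\bibitem{Serre72} J.-P. Serre, \emph{Propri\'et\'es galoisiennes des points d'ordre fini des courbes elliptiques}, Invent. Math. 15 (1972).

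\bibitem{Serre86} J.-P. Serre, \emph{Lettre \`a Marie-France Vign\'eras du 10/2/1986}, \OE uvres IV, no. 137.

\bibitem{SerreTate} J.-P. Serre and J. Tate, \emph{Good reduction of abelian varieties}, Ann. of Math. 88 (1968).

\bibitem{Silverberg} A. Silverberg, \emph{Fields of definition for homomorphisms of abelian varieties}, J. Pure Appl. Algebra 77 (1992).

\bibitem{Turcas} G. C. \c{T}urca\c{s}, \emph{On Serre's uniformity question and the Bombieri--Lang conjecture}, arXiv:2612.13015.

\bibitem{Vojta} P. Vojta, \emph{A more general $abc$ conjecture}, Int. Math. Res. Not. (1998), no. 21.

\bibitem{Zarhin} Yu. G. Zarhin, \emph{Hyperelliptic Jacobians without complex multiplication}, Math. Res. Lett. 7 (2000).

\bibitem{Zywina} D. Zywina, \emph{Families of abelian varieties and large Galois images}, Int. Math. Res. Not. (2023).

\end{thebibliography}

\end{document}
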